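\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dhom}{\delta_{\mathrm{hom}}}

\title{The homomorphism threshold of odd cycles is exponentially small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homomorphism threshold $\dhom(H)$ is the minimum-degree density above which every $H$-free graph maps to an $H$-free graph of bounded order. For the odd cycle $C_\ell$, the best known bounds were $\ell^{-(2+o(1))\ell}\le\dhom(C_\ell)\le(1-o(1))/\ell$. We prove that $\dhom(C_\ell)\le e^{-c\ell}$ for an absolute constant $c>0$, and hence that $\dhom(C_\ell)=\exp(-\ell^{1+o(1)})$. For large odd $\ell$ we also show that the minimum-degree density forcing a $C_\ell$-free graph to be $r$-colourable is exactly $1/(2r+2)$ for every $2\le r\le\ell-2$, and is exponentially small for $r=\ell-1$. The main step is a colouring theorem which implies that every $C_\ell$-free graph on at most $e^{c\ell}$ vertices is $(\ell-1)$-colourable.
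\end{abstract}

\section{Introduction}

The \emph{homomorphism threshold} $\dhom(H)$ is the infimum of all $\alpha$ for which there is a finite $H$-free graph $F$ such that every $H$-free graph $G$ with $\delta(G)\ge\alpha|G|$ has a homomorphism to $F$. The notion goes back to Thomassen~\cite{T02}. Its value is known for cliques~\cite{Lu,GL}, for cliques glued along a common subclique~\cite{HRS}, and for some complete tripartite graphs (see~\cite{HL}). The basic open case is that of an odd cycle $C_\ell$ with $\ell\ge5$; see~\cite[Problem~2.9]{HL}.

\paragraph{Previous bounds.}
Letzter and Snyder~\cite{LS} (for $\ell=5$) and Ebsen and Schacht~\cite{ES} proved that $\dhom(C_\ell)\le1/\ell$. The value $1/\ell$ is the exact threshold when all odd cycles of length at most $\ell$ are forbidden~\cite{ES}. It is also the blowup threshold of $C_\ell$~\cite{HLRX}. Sankar~\cite{Sa} gave the first positive lower bound, of the form $\ell^{-O(\ell^2)}$. The best bounds so far for large $\ell$ are due to Wang, Wang and Xu~\cite{WWX}:
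\[
\ell^{-(2+o(1))\ell}\le\dhom(C_\ell)\le\frac{2(\ell-1)}{2\ell(\ell-1)+1}=\frac{1-o(1)}{\ell}.
\]
In particular, it was open whether $\dhom(C_\ell)$ is asymptotic to $1/\ell$.

\paragraph{New results.}
We show that the threshold decays at least exponentially.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all sufficiently large odd $\ell$, every $C_\ell$-free graph $G$ with $\delta(G)\ge e^{-c\ell}|G|$ is $(\ell-1)$-colourable. Moreover,
\[
\ell^{-(1+o(1))\ell}\le\dhom(C_\ell)\le e^{-c\ell}.
\]
\end{theorem}

The upper bound follows from the first assertion, since $K_{\ell-1}$ is $C_\ell$-free. It is our main result; the lower bound is a short variation on~\cite{WWX}.

The \emph{chromatic profile} $\delta_\chi(H,r)$ is the infimum of all $\alpha$ such that every sufficiently large $H$-free graph $G$ with $\delta(G)\ge\alpha|G|$ is $r$-colourable. For odd cycles its study was begun by Thomassen~\cite{T07}. Yuan and Peng~\cite{YP} (for $r=2$) and Yan, Peng and Yuan~\cite{YPY} proved that $\delta_\chi(C_\ell,r)=1/(2r+2)$ for odd $\ell\ge6r+9$. For large $\ell$ we find the exact range in which this formula holds.

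\begin{theorem}\label{profile}
For all sufficiently large odd $\ell$,
\[
\delta_\chi(C_\ell,r)=\frac1{2r+2}\quad\text{for }2\le r\le\ell-2,
\qquad\text{whereas}\qquad\delta_\chi(C_\ell,\ell-1)\le e^{-c\ell}.
\]
\end{theorem}

Theorem~\ref{main} rests on the following statement, which has no degree or parity assumption.

\begin{theorem}\label{colour}
There is an absolute constant $c_0>0$ such that the following holds for all sufficiently large $\ell$. Let $G$ be a $C_\ell$-free graph with a vertex set $W_0$ satisfying $|W_0|\le e^{c_0\ell}$ and $\chi(G-W_0)\le c_0\ell$. Then $\chi(G)\le\ell-1$.
\end{theorem}

Taking $W_0=V(G)$ shows that every graph $G$ on $n\ge2$ vertices contains cycles of all lengths between $C\log n$ and $\chi(G)$, for an absolute constant $C$. This is a chromatic counterpart of the theorem of Keevash, Long and Skokan~\cite{KLS} on cycle-complete Ramsey numbers. Their theorem gives one independent set of size $n/(\ell-1)$ in a $C_\ell$-free graph, in a range of $\ell$ that is wider by a factor $\log\log n$.

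\paragraph{What remains open.}
We obtain nothing new for small cycles such as $C_5$. Also, the exponents in Theorem~\ref{main} differ by a factor of order $\log\ell$. The same gap occurs in the classical problem of finding the smallest graphs of large odd girth and large chromatic number. Section~\ref{lower} shows that a superexponentially small upper bound would require progress on that problem.

\paragraph{Method.}
We show that a $C_\ell$-free graph on at most $e^{c_0\ell}$ vertices with minimum degree at least about $\ell$ either has an independent set meeting a constant fraction of its edges, or is almost covered by near-cliques of order about $\ell$. Independent sets of the first kind can be removed only a small multiple of $\ell$ times, so each can be given its own colours. Near-cliques may need every colour, but they are joined so sparsely that a suitable colouring order avoids all conflicts.

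Finding cycles through search trees goes back to~\cite{BS,EFRS}, and ball growing is standard (see~\cite{LiS}). Reducing to near-cliques and lengthening cycles inside them follows the strategy of~\cite{KLS}.

\paragraph{Conventions and tools.}
Throughout, $\eta=10^{-10}$, $c_0=\eta^5/100$, and $\ell$ exceeds a sufficiently large absolute constant. Logarithms are natural unless a base is shown. The length of a path is its number of edges. We use three classical facts about a graph with $m$ vertices.
\begin{itemize}
\item[(F1)] If it has no path on $\ell$ vertices, then it has at most $\ell m/2$ edges. If it has no cycle longer than $t\ge2$, then it has at most $tm/2$ edges~\cite{EG}.
\item[(F2)] If it is connected with minimum degree $\delta$, then it has a path on $\min\{m,2\delta+1\}$ vertices~\cite{Di}.
\item[(F3)] If its average degree is at least $d>2$, then it has a cycle of length at most $2\log_{d-1}m+2$~\cite{AHL}.
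\end{itemize}

\section{Independent sets or near-cliques}

We begin with a form of breadth-first search in which the internal vertices of the trees have small total weight. This will let us build several disjoint trees reaching the same vertices.

\begin{lemma}\label{trees}
Let $J$ be a graph with vertex weights $\omega(v)\ge1$ of total weight at most $M$, where $M<(1+\eta)^R$ and $R$ is an integer. There are sets $A\subseteq V(J)$ and $D\subseteq E(J)$ with the following properties.
\begin{itemize}
\item[(i)] $\omega(A)\le2\eta M$.
\item[(ii)] $D$ has an acyclic orientation in which the out-neighbours of each vertex $u$ have total weight at most $\omega(u)/\eta$.
\item[(iii)] Each component $C$ of $J-A-D$ that contains an edge has a \emph{root} $z\in A$ and a \emph{height function} $h:V(C)\to\{1,\dots,R\}$. Heights of adjacent vertices of $C$ differ by at most $1$. Each $v\in V(C)$ is joined to $z$ by a path in $J$ of length exactly $h(v)$, all of whose vertices other than $v$ lie in $A$.
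\end{itemize}
\end{lemma}

\begin{proof}
Initially all vertices are unreached. While an unreached vertex $z$ exists, mark it as reached and grow a tree with first level $L_0=\{z\}$. To form $L_{i+1}$, process the vertices $u\in L_i$ one at a time, as follows.
\begin{itemize}
\item If the currently unreached neighbours of $u$ have total weight greater than $\omega(u)/\eta$, call $u$ \emph{active}. Mark these neighbours as reached and put them in $L_{i+1}$ as the children of $u$.
\item Otherwise, put all edges from $u$ to currently unreached vertices into $D$, directed away from $u$.
\end{itemize}
Once $L_{i+1}$ is formed, check whether $\omega(L_{i+1})\le\eta\,\omega(L_0\cup\dots\cup L_i)$. If so, the tree is finished, and the vertices of $L_{i+1}$ are \emph{discarded}: they remain reached but are never processed. If $L_i$ is processed, then $\omega(L_0\cup\dots\cup L_i)\ge(1+\eta)^i$, so $i<R$.

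Let $A$ consist of the active and the discarded vertices. Each kind has total weight at most $\eta M$, which gives (i). Every edge of $D$ points to a vertex reached later than its tail, so (ii) holds.

Let $uv$ be an edge of $J-A-D$, where $u\in L_i$ was reached no later than $v$. The vertex $u$ was processed and is not active, and $uv\notin D$. Hence $v$ had already been reached when $u$ was processed. So $v$ lies in level $L_i$ or $L_{i+1}$ of the same tree. Thus each component with an edge lies in a single tree. All proper ancestors of a vertex are active, so (iii) holds with $h$ the level in that tree.
\end{proof}

Property (ii) has the following consequence:
\begin{equation}\label{greedy}
\text{every }Y\subseteq V(J)\text{ has a subset of weight at least }\tfrac\eta2\,\omega(Y)\text{ spanning no edge of }D.
\end{equation}
Indeed, repeatedly select a vertex of $Y$ with no remaining in-neighbour in $Y$, and remove it together with its out-neighbours. Selecting $u$ removes weight at most $(1+1/\eta)\omega(u)$.

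\begin{proposition}\label{dichotomy}
Let $H$ be a $C_\ell$-free graph with $|H|\le e^{c_0\ell}$ and $\delta(H)\ge\eta^{-2}$. Then one of the following holds.
\begin{itemize}
\item[(a)] Some independent set of $H$ meets at least $\eta^4e(H)/8$ edges.
\item[(b)] Some spanning subgraph $J$ with $e(J)\ge(1-20\eta)e(H)$ has no path on $\ell$ vertices.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\omega(v)=d_H(v)$, $M=2e(H)$ and $R=\lfloor\ell/4\rfloor$. Then $M\le e^{2c_0\ell}<(1+\eta)^R$. Apply Lemma~\ref{trees} three times with these weights, obtaining
\[
J_0=H,\qquad J_i=J_{i-1}-A_i-D_i\quad(i=1,2,3).
\]
Write $h_i$ for the heights in $J_i$. By (ii), a vertex $u$ has at most $\omega(u)/(\eta\,\delta(H))\le\eta\,\omega(u)$ out-neighbours in $D_i$. So $|D_i|\le\eta M$, and $e(J_3)\ge e(H)-9\eta M$.

Call an edge of $J_3$ \emph{flat} if its ends have the same value of $h_2$. Let $Y$ be a maximal subset of $V(J_3)$ spanning no flat edge. The parity of $h_2$ shows that $J_3[Y]$ is bipartite.

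Suppose that $\omega(Y)\ge\eta M$. Take the heavier side of $J_3[Y]$ and apply \eqref{greedy} to $D_1,D_2,D_3$ in turn. This gives an independent set of $H$ of weight at least $\frac12(\eta/2)^3\eta M=\eta^4e(H)/8$, so (a) holds.

Otherwise $e(J_3-Y)\ge e(H)-10\eta M=(1-20\eta)e(H)$. We show that $J_3-Y$ has no path on $\ell$ vertices, which gives (b) after adding isolated vertices. Suppose that $v_1\dots v_\ell$ is such a path. By maximality of $Y$ there is a flat edge $v_0v_1$ with $v_0\in Y$.

Let $z_i\in A_i$ be the root of the component of $J_i$ containing $v_0,\dots,v_\ell$. Both $z_2$ and $z_3$ are joined to $v_1$ within $J_1$, so they lie in this component of $J_1$. By (iii), they are joined by a path $P$ of some length $s\le2R$ with interior in $A_1$.

For $j\in\{0,1\}$ and $1\le t\le\ell$, go from $z_2$ through $A_2$ to $v_j$, then along $v_j\dots v_t$, then through $A_3$ to $z_3$, and return along $P$. This is a cycle, because $A_1,A_2,A_3,V(J_3)$ are disjoint. Since $h_2(v_0)=h_2(v_1)$, the two choices of $j$ give cycles of lengths $g(t)$ and $g(t)+1$, where
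\[
g(t)=s+h_2(v_1)+(t-1)+h_3(v_t).
\]
We have $g(1)\le4R\le\ell$, $g(\ell)\ge\ell$ and $g(t+1)\le g(t)+2$. So the first $t$ with $g(t)\ge\ell-1$ has $g(t)\in\{\ell-1,\ell\}$. Hence $H$ contains $C_\ell$, a contradiction.
\end{proof}

A \emph{near-clique} is a nonempty set $K$ of fewer than $\ell$ vertices inducing minimum degree at least $0.99\ell$. Each of its vertices is adjacent to all but fewer than $0.01\ell$ vertices of $K$.

\begin{lemma}\label{stability}
Let $H$ have $m$ vertices and $\delta(H)\ge(1-\eta)\ell$. If $H$ satisfies Proposition~\ref{dichotomy}(b), then disjoint near-cliques cover all but at most $m/1000$ of its vertices.
\end{lemma}

\begin{proof}
By (F1), $e(J)\le\ell m/2$, and so $e(H)-e(J)\le11\eta\ell m$. Writing $x_+=\max\{x,0\}$, we obtain
\begin{equation}\label{regular}
\sum_v(d_J(v)-\ell)_+\le\sum_v(\ell-d_J(v))_+\le23\eta\ell m.
\end{equation}

Let $U$ be the union of the components of $J$ with more than $8\ell$ vertices. Choose a longest path in each of them, and let $Z$ be the set of vertices on these paths. Then $|Z|\le|U|/8$. In a connected graph, a cycle $C$ disjoint from a longest path $P$ yields a path on at least $|C|+|P|/2$ vertices, so $|C|\le|P|/2$. Thus $J[U\setminus Z]$ has no cycle longer than $\ell/2$, and by (F1) it has at most $\ell|U|/4$ edges. By \eqref{regular},
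\[
\ell|U|-23\eta\ell m\le\sum_{v\in U}d_J(v)\le\frac{\ell|U|}2+2\sum_{v\in Z}d_J(v)\le\frac{3\ell|U|}4+46\eta\ell m.
\]
Hence $|U|\le276\eta m$.

Call $v$ \emph{bad} if $d_J(v)<0.995\ell$. By \eqref{regular}, at most $4600\eta m$ vertices are bad. Delete $U$, every other component with more than $0.005\ell$ bad vertices, and all remaining bad vertices. This deletes at most $(276+1601\cdot4600)\eta m\le m/1000$ vertices. The rest of $J$ has minimum degree at least $0.99\ell$ and no path on $\ell$ vertices. By (F2), its components have fewer than $\ell$ vertices, so they are near-cliques.
\end{proof}

\section{How near-cliques are joined}

In this section $G$ is $C_\ell$-free. A \emph{dense set} is a subset of a near-clique that has at least $0.6\ell$ vertices.

\begin{lemma}\label{insert}
Let $Z$ be a cycle of length at most $\ell/2$ with an edge inside a dense set $S$. Then $|V(Z)\cup S|<\ell$, and $Z$ has no edge inside a dense set disjoint from $S$.
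\end{lemma}

\begin{proof}
At least $0.1\ell$ vertices of $S$ are unused by $Z$. We insert all of them, one at a time, each between the ends of a cycle edge inside $S$. While at least $0.02\ell$ vertices of $S$ are unused, the ends of any such edge have an unused common neighbour in $S$. After this phase the cycle has more than $0.08\ell$ edges inside $S$. The non-neighbours of an unused vertex meet fewer than $0.02\ell$ of these edges, so every remaining vertex can be inserted too.

We obtain cycles of all lengths from $|Z|$ to $|V(Z)\cup S|$, which proves the first assertion. If $Z$ had an edge inside a dense set $S'$ disjoint from $S$, we could go on to insert $S'$. We would then reach length at least $1.2\ell$, passing through length $\ell$.
\end{proof}

An \emph{ear} of a near-clique $K$ is a path of length between $2$ and $6$ with both ends in $K$ and its interior outside $K$. For every near-clique $K$, fix a maximal family of vertex-disjoint ears in $G$, the \emph{chosen ears}. Let $K^+$ be $K$ together with their interiors, and let $K^-$ be $K$ without their ends. By maximality,
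\begin{equation}\label{noear}
\text{no ear of $K$ has both ends in $K^-$ and its interior outside $K^+$.}
\end{equation}

\begin{lemma}\label{ears}
We have $|K^+|\le\ell-1$, $|K^+\setminus K|\le0.01\ell$ and $|K^-|\ge0.97\ell$.
\end{lemma}

\begin{proof}
Suppose that $|K^+|\ge\ell$. Take a minimal family of chosen ears whose union with $K$ has at least $\ell$ vertices. It is nonempty and has at most $0.01\ell$ members. Join these ears cyclically, connecting consecutive ends through distinct unused common neighbours in $K$. The resulting cycle has length at most $0.08\ell$ and contradicts Lemma~\ref{insert}. The other two bounds follow from the first, since $|K|\ge0.99\ell$ and each ear has an interior vertex.
\end{proof}

Let $K\subseteq W\subseteq V(G)$. An \emph{escape} from $v\in K^-$ into $W$ is a path in $G$ of length $1$ or $2$ that starts at $v$, ends in $W$, and has no vertex in $K^+$ other than $v$.

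\begin{lemma}\label{batch}
Let $1\le|W|=m\le e^{c_0\ell}$. Suppose that a family of disjoint near-cliques in $W$ covers all but at most $m/1000$ of its vertices. Then for some $K$ in the family there is a dense set $S\subseteq K^-$ none of whose vertices has an escape into $W$.
\end{lemma}

\begin{proof}
Suppose not. For each $K$ in the family, at least $0.37\ell\ge0.37|K|$ vertices of $K^-$ then have an escape. Fix a shortest escape from each. This gives at least $m/3$ escapes, and those of length $2$ have their midpoint outside $W$.

Partition $W$ into \emph{parts}: the near-cliques of the family, and singletons. There are at most $m/(0.99\ell)+m/1000\le m/500$ parts.

Two escapes from the same $K$ cannot share a midpoint or an endpoint, by \eqref{noear}. Nor can they end at distinct vertices of another near-clique $K'$. Indeed, these vertices have a common neighbour in $K'\setminus K^+$ by Lemma~\ref{ears}, which again contradicts \eqref{noear}. So the escapes from $K$ end in distinct parts.

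Declare each near-clique of the family to be a \emph{source} independently with probability $1/2$. Keep only the escapes that start in a source and end in a non-source part. Fix an outcome in which the number $E$ of kept escapes is at least $m/12$. Call a midpoint \emph{shared} if it lies on at least two kept escapes.

Form a graph $\Gamma$ whose nodes are the parts and the shared midpoints. Each kept escape gives one edge. This edge joins its source to its midpoint if it has a shared midpoint, and otherwise to the part in which it ends. Then $\Gamma$ is simple and bipartite, with the sources forming one side. It has $E$ edges and at most $m/500+E/2\le2E/3\le m$ nodes. By (F3), it has a cycle of length at most $2\log_2m+2$. This cycle visits at least two sources.

Replace each edge of this cycle by its escape, stopping at the midpoint if that is shared. Whenever a part is entered and left at distinct vertices, join them through a common neighbour in that part. This happens at every source on the cycle, since distinct escapes start at distinct vertices. The parts are disjoint, and the midpoints used are distinct and lie outside $W$. So we obtain a cycle in $G$, of length at most $4(2\log_2m+2)\le\ell/2$. It has edges inside two disjoint near-cliques, contrary to Lemma~\ref{insert}.
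\end{proof}

Call a vertex \emph{attached} to a dense set $S$ if it lies on a cycle of length at most $10$ that has an edge inside $S$.

\begin{lemma}\label{attached}
\textup{(a)} Let $S\subseteq K^-$ be dense. Every vertex of $K^+$ is attached to $S$. So is every vertex that has a neighbour in $S$ and another neighbour in $K^+$.

\textup{(b)} At most one vertex is attached to both of two disjoint dense sets.
\end{lemma}

\begin{proof}
(a) Every vertex of $K^+$ lies on an edge inside $K$ or on a chosen ear. Now let $w\notin K^+$ have distinct neighbours $v\in S$ and $u\in K^+$. Take the path $vwu$, and if $u\notin K$, continue it along the chosen ear containing $u$ until it reaches $K$. That ear avoids $v$. In every case the vertex in question lies on a path of length at most $7$ with distinct ends in $K$. Close this path through two new adjacent vertices of $S$.

(b) Suppose that distinct vertices $x,y$ are attached to disjoint dense sets $S$ and $S'$. Take cycles attaching $x$ and $y$ to $S$, and an edge inside $S$ on each. Add two new vertices of $S$ adjacent to all ends of these edges. This gives a $2$-connected subgraph on at most $22$ vertices containing $x$, $y$ and an edge inside $S$. Do the same for $S'$. The two subgraphs share $x$ and $y$, so their union is $2$-connected. Any two of its edges therefore lie on a common cycle, which has length at most $44$. This contradicts Lemma~\ref{insert}.
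\end{proof}

\section{Proof of Theorem~\ref{colour}}

\paragraph{Removing vertices.}
Start with $W=W_0$. While $W$ is nonempty, remove from it one of the following:
\begin{enumerate}
\item a vertex with fewer than $(1-\eta)\ell$ neighbours in $W$, called a \emph{light vertex};
\item if there is no such vertex, an independent set meeting at least $\eta^4e(G[W])/8$ edges of $G[W]$;
\item a dense set $S\subseteq K^-$, where $K\subseteq W$ is a near-clique and no vertex of $S$ has an escape into $W$. We call $S$ a \emph{batch}.
\end{enumerate}
By Proposition~\ref{dichotomy} and Lemmas~\ref{stability} and~\ref{batch}, one of these steps is always possible. Ears and escapes are always taken in the whole graph $G$.

Initially $G[W]$ has at most $e^{2c_0\ell}$ edges, and it has at least one edge before each step of type~2. So there are at most $16c_0\ell/\eta^4+1=0.16\eta\ell+1$ such steps. Let $I_1,\dots,I_q$ be the independent sets removed in them, together with the classes of an optimal colouring of $G-W_0$. Then $3q+1\le\eta\ell$. Call the vertices of these sets \emph{reserved}. Every vertex of $G$ is light, reserved or in a batch.

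\paragraph{Colouring.}
Out of $\ell-1$ colours, give each $I_j$ three \emph{private} colours. At least $(1-\eta)\ell$ colours are not private. Reserved vertices will use the private colours of their own set, and light vertices will use non-private colours. Batch vertices may use any colour.

Colour the light and batch vertices in the reverse order of their removal, ordering each batch arbitrarily. Colour a reserved vertex immediately before the third of its neighbours that are batch vertices. If it has fewer than three such neighbours, colour it at the end. We check that each vertex has an available colour when its turn comes.

A reserved vertex has at most two coloured batch neighbours. No other neighbour uses its private colours, so one of the three is available.

A light vertex can conflict only with coloured non-reserved neighbours. All of these were in $W$ when it was removed, so there are fewer than $(1-\eta)\ell$ of them.

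Finally, let $v$ lie in a batch $S\subseteq K^-$ that was removed from the set $W$. We claim that all coloured neighbours of $v$ lie in $K^+$. By Lemma~\ref{ears} there are then at most $\ell-2$ of them, and a colour is available.

Suppose that $w\notin K^+$ is a coloured neighbour of $v$. Since $vw$ is not an escape, $w\notin W$. All non-reserved vertices coloured so far lie in $W$, so $w$ is reserved. Hence $w$ has two batch neighbours $u_1,u_2$ coloured before $v$. Label them so that $u_2$ was coloured before $u_1$. Both lie in $W$. Since $vwu_i$ is not an escape, both lie in $K^+$. By \eqref{noear}, neither lies in $S$. By Lemma~\ref{attached}(a), both $w$ and $u_1$ are attached to $S$.

Let $S'\subseteq(K')^-$ be the batch containing $u_1$, and let $W'$ be the set from which it was removed. Then $S\cap S'=\emptyset$ and $u_2\in W'$. The path $u_1wu_2$ is not an escape into $W'$, so $w$ or $u_2$ lies in $(K')^+$. In either case Lemma~\ref{attached}(a) shows that $w$ is attached to $S'$. So is $u_1$. This contradicts Lemma~\ref{attached}(b) and completes the proof.\qed

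\section{Dense graphs}

In this section $\ell$ is odd and $G$ is a $C_\ell$-free graph on $n$ vertices.

Distinct vertices $u,v$ are joined by a \emph{link of parity} $\pi\in\{0,1\}$ if the following holds: for every $t\equiv\pi\pmod2$ with $4\le t\le\ell$, and every set $X$ of at most $\ell$ other vertices, $G-X$ has a $u$--$v$ path of length $t$. Let $G^*$ be the multigraph consisting of all links and all edges of $G$, the latter having parity $1$. The parity of a walk is the sum of the parities of its edges modulo $2$. Two parallel edges count as a cycle.

\begin{lemma}\label{links}
\textup{(a)} No cycle of $G^*$ with at most $\ell/5$ edges has odd parity and contains a link.

\textup{(b)} No $2$-connected subgraph of $G^*$ on at most $\ell/5$ vertices contains both a link and an odd cycle of $G$.
\end{lemma}

\begin{proof}
(a) Given such a cycle, replace all its links but one, in turn, by paths of length $4$ or $5$ with new interior vertices. This yields a path in $G$ of some length $p\le\ell-5$ between the ends of the last link. That link has the parity of $\ell-p$, so it completes the path to a copy of $C_\ell$.

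(b) By Menger's theorem, there would be two disjoint, possibly trivial, paths from the ends of the link to the odd cycle. The two arcs of the odd cycle then give cycles of both parities through the link, contrary to (a).
\end{proof}

\begin{lemma}\label{manylinks}
Suppose that $\delta(G)\ge\alpha n$, $0<\beta\le\alpha$ and $\alpha\beta n\ge100\ell$. Let $N$ be a positive integer with
\begin{equation}\label{count}
(N+1)\Big(2\alpha-\frac\beta\alpha\Big)-\binom{N+1}2\beta>1.
\end{equation}
Then among any $N+1$ vertices, some two are linked.
\end{lemma}

\begin{proof}
We first prove the following.
\begin{itemize}
\item[$(*)$] If distinct $u,v$ have at least $\beta n/4$ common neighbours, then they are joined by a path of any even length $t\in[2,\ell]$ avoiding any set $X$ of at most $2\ell$ other vertices.
\end{itemize}
Let $G'=G-X-u-v$, and let $A$ be the set of common neighbours of $u,v$ in $V(G')$. Then $|A|\ge\beta n/5$ and $\delta(G')\ge0.9\alpha n$. For a uniformly random subset $A'\subseteq A$, the expected number of edges of $G'$ leaving $A'$ is at least $\frac14|A|\delta(G')\ge\ell n$. So for some $A'$ these edges contain a bipartite graph of minimum degree at least $\ell$. That graph has a path of length $t-2$ with both ends in $A'$, which proves $(*)$.

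Let $D(v)$ be the set of vertices with at least $\beta n$ neighbours in $N(v)$. Counting walks of length two from $v$ gives
\[
\alpha n|N(v)|\le|D(v)||N(v)|+\beta n^2,
\]
so $|D(v)|\ge(\alpha-\beta/\alpha)n$. By $(*)$ with $t=\ell-1$, the sets $N(v)$ and $D(v)$ are disjoint. Their union $B(v)$ therefore has at least $(2\alpha-\beta/\alpha)n$ elements. By \eqref{count} and inclusion--exclusion, any $N+1$ vertices include two, $u$ and $v$, with $|B(u)\cap B(v)|\ge\beta n$.

Up to symmetry, one of the sets $N(u)\cap N(v)$, $N(u)\cap D(v)$ and $D(u)\cap D(v)$ has at least $\beta n/4\ge25\ell$ elements. In the first case, $(*)$ gives an even link. In the other two cases, choose $x$ in this set, distinct from $u,v$ and the vertices to be avoided. Join $u$ to $x$ by an edge or by a path of length two, respectively, and continue from $x$ to $v$ using $(*)$. This gives an odd or an even link, respectively.
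\end{proof}

\begin{lemma}\label{reduce}
Let $N$ be an integer with $100\le N\le e^{\ell/1000}$, and suppose that among any $N+1$ vertices some two are linked. Let $W_0$ be the set of vertices on odd cycles of $G$ of length at most $\ell/10$. Then
\[
|W_0|<1.8N\qquad\text{and}\qquad\chi(G-W_0)\le4\log(2N)+1.
\]
\end{lemma}

\begin{proof}
Let $G_1$ be the union of these short odd cycles. Suppose that $|W_0|\ge s:=\lceil1.8N\rceil$. Each component of $G_1$ has at least three vertices. Taking spanning trees of some components and a subtree of one more, we find a forest $F\subseteq G_1$ with exactly $s$ vertices and at least $2s/3-1$ edges.

A maximal link-free subset of $V(F)$ has at most $N$ vertices. Joining every other vertex of $F$ to this subset by one link gives a forest $F'$ of at least $s-N\ge4s/9$ links. So $F\cup F'$ has at least $10s/9-1\ge1.1s$ edges. Either it has parallel edges or (F3) applies, so it has a cycle of length at most $2\log_{1.2}s+2\le\ell/10$. This cycle uses both a link and an edge of $G_1$. Its union with a short odd cycle through that edge contradicts Lemma~\ref{links}(b).

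For the second bound, take a maximal link-free set $Z\subseteq V(G)\setminus W_0$. Label each $z\in Z$ by $(z,0)$. Label every other vertex outside $W_0$ by a pair $(z,\pi)$ such that it has a link of parity $\pi$ to $z\in Z$. Vertices with equal labels are joined by a walk of even parity using at most two links. Let $Q$ be the graph on the at most $2N$ labels obtained from $G-W_0$ by identifying vertices with equal labels.

A loop or an odd cycle of length at most $\ell/30$ in $Q$ would lift to a closed walk of odd parity in $G^*-W_0$ with at most $\ell/10$ edges. This walk contains a cycle of odd parity. By Lemma~\ref{links}(a), that cycle uses no link, which contradicts the definition of $W_0$. So $Q$ has no such loop or cycle.

In any induced subgraph of $Q$, consider the balls $B_0,B_1,\dots$ around a vertex. Let $i$ be least with $|B_{i+1}|\le2|B_i|$. Then $i\le\log_2(2N)$, so $2i+1\le\ell/30$ and $B_i$ induces a bipartite graph. Keep its larger side, delete $B_{i+1}$, and repeat. This gives an independent set containing at least a quarter of the subgraph. Removing such sets successively shows that $\chi(G-W_0)\le\chi(Q)\le4\log(2N)+1$.
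\end{proof}

\begin{proof}[Proof of the colouring statement in Theorem~\ref{main}]
Put $c=c_0/10$. If $n\le e^{c_0\ell}$, apply Theorem~\ref{colour} with $W_0=V(G)$. Otherwise let $N=\lceil e^{c\ell}\rceil$, $\alpha=1/N$ and $\beta=\alpha^2/2$. Then $\alpha\beta n\ge100\ell$, and the left side of \eqref{count} equals $\frac54(N+1)/N$. Lemmas~\ref{manylinks} and~\ref{reduce} give a set $W_0$ with $|W_0|\le e^{c_0\ell}$ and $\chi(G-W_0)\le c_0\ell$. Now apply Theorem~\ref{colour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
The bound for $\ell-1$ colours was just proved. Since $\ell$ is large, by~\cite{YP,YPY} we may assume that $r\le\ell-2$ exceeds any given absolute constant.

The lower bound is the standard construction. Take $r+1$ disjoint copies of $K_{t,t}$ and place a clique on one vertex from each. This graph is not $r$-colourable, and its minimum degree is $n/(2r+2)$. Its odd cycles lie in the clique, so they have length at most $r+1<\ell$.

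For the upper bound, fix $\alpha>1/(2r+2)$, and let $\delta(G)\ge\alpha n$ with $n$ large. For small $\beta$, condition \eqref{count} holds with $N=r$. Thus any $r+1$ vertices include a linked pair, and Lemma~\ref{reduce} gives a set $W_0$ with $|W_0|<1.8r$ and $\chi(G-W_0)\le r/200$.

Repeatedly delete from $W_0$ a vertex with fewer than $0.99r$ neighbours among the remaining vertices of $W_0$. Let $W$ be the final set, possibly empty. Any two vertices of $W$ have at least $0.18r$ common neighbours in $W$. Let $W^+\supseteq W$ be the set of vertices of $G$ with at least two neighbours in $W$.

Any distinct $x,y\in W^+$ have distinct respective neighbours $a,b\in W\setminus\{x,y\}$. The vertices $a,b$ are joined by paths of lengths $2$ and $3$ avoiding $x,y$. By Lemma~\ref{links}(a), $x$ and $y$ are not linked. Hence $|W^+|\le r$.

Out of $r$ colours, give each colour class of $G-W_0$ two private colours. This leaves at least $0.99r$ others. Colour $G$ in four stages.
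\begin{enumerate}
\item Colour $W^+\setminus W_0$ with private colours.
\item Colour $W$ greedily with any colours. All coloured neighbours lie in $W^+$, so there are at most $r-1$ of them.
\item Colour $W_0\setminus W$ greedily with non-private colours, in reverse order of deletion.
\item Each remaining vertex has at most one neighbour in $W$, so one of its two private colours is available.
\end{enumerate}
Thus $\chi(G)\le r$.
\end{proof}

\section{The lower bound and the remaining gap}\label{lower}

Let $f(\ell)$ be the least order of a graph with chromatic number at least $2\ell$ and no odd cycle shorter than $\ell$. The next proposition follows the argument of Wang, Wang and Xu~\cite{WWX}, with an arbitrary graph in place of their generalized Mycielski graph.

We use a theorem of Ne\v set\v ril and Zhu~\cite{NZ}. For every graph $T$ and all integers $b,g$, there is a graph $X$ of girth greater than $g$ with a homomorphism to $T$, such that every graph on at most $b$ vertices that admits a homomorphism from $X$ also admits one from $T$.

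\begin{proposition}\label{low}
For odd $\ell=2k+1$, we have $\dhom(C_\ell)\ge1/(\ell f(\ell))$.
\end{proposition}

\begin{proof}
First, a ball of radius $k$ in a $C_\ell$-free graph is $(2\ell-4)$-colourable, by the following argument from~\cite{EFRS}. Order each level of a breadth-first search tree so that the descendants of any vertex form an interval. Suppose that a level contains an increasing path on $\ell-1$ vertices. Let $x$ be their lowest common ancestor, lying $j\le k$ levels above them. Some edge of the path has its ends below different children of $x$, and so does every subpath containing this edge. Such a subpath of length $\ell-2j$ gives a copy of $C_\ell$, a contradiction. Colouring each vertex by the order of a longest increasing path ending there uses at most $\ell-2$ colours on each level. Levels of the same parity can share colours.

Let $B$ attain $f(\ell)$. Form $T$ by joining a new vertex to every vertex of $B$ by internally disjoint paths of length $k$. Then $T$ has no odd cycle shorter than $\ell$, and $2|T|\le\ell f(\ell)$. Every homomorphic image of $T$ has radius at most $k$ and chromatic number at least $2\ell$, so it contains $C_\ell$.

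Given $b$, take $X$ as above with girth greater than $\ell$. It has no homomorphism to a $C_\ell$-free graph on at most $b$ vertices. Add isolated vertices so that all fibres of $X\to T$ have the same size $t$. For each fibre, add $t$ new vertices joined completely to it. The resulting graph $G$ has $2t|T|$ vertices and minimum degree at least $t$.

The graph $G$ maps to the graph obtained from $T$ by adding a pendant vertex at every vertex. A copy of $C_\ell$ in $G$ would map to a closed walk of length $\ell$. As there are no shorter odd cycles, this walk is a cycle, so it avoids the pendant vertices. The copy would then lie in $X$, which is impossible. So $G$ is $C_\ell$-free. Since $b$ was arbitrary, the proposition follows.
\end{proof}

Erd\H os's random construction~\cite{Er} bounds $f(\ell)$. Put $d=20\ell\log\ell$ and $s=\lceil d^\ell\rceil$, and consider the random graph $G(s,d/s)$. The expected number of cycles shorter than $\ell$ is at most $d^{\ell-1}=o(s)$. The expected number of independent sets of size $a=\lceil s/(4\ell)\rceil$ is at most $(4e\ell\,e^{-d/(9\ell)})^a=o(1)$. So for some outcome, deleting at most $s/2$ vertices leaves a graph of girth at least $\ell$ and chromatic number at least $2\ell$. Hence $f(\ell)\le\ell^{(1+o(1))\ell}$, which completes the proof of Theorem~\ref{main}.

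To our knowledge, the best lower bounds on $f(\ell)$ are only exponential in $\ell$; see~\cite{BB}. By Proposition~\ref{low}, improving our upper bound to $e^{-\omega(\ell)}$ would prove that $f(\ell)$ is superexponential. Conversely, a construction showing $f(\ell)\le e^{O(\ell)}$ would give $\dhom(C_\ell)=e^{-\Theta(\ell)}$.

\end{document}
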